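\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tp}{\mathrm{TP}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{\LARGE Tangent balls and $1$-complemented copies of $\ell_1$
in transportation cost spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ostrovska and Ostrovskii proved that a transportation cost space with a
subspace isometric to $\ell_1$ has a $1$-complemented subspace isometric
to $\ell_1$. Their proof rests on Edmonds' duality theory for perfect
matchings. We give a short proof in which this theory is replaced by a
passage to subsequences. We find infinitely many disjoint balls which are
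tangent in pairs, and the projection is given by tent functions on these
balls. In particular, a sufficient condition of C\'uth and Johanis for
the isometric containment of $\ell_1$ is also necessary.
\end{abstract}

{\small\noindent{\bf Keywords.} Arens-Eells space, complemented subspace,
isometric copy of $\ell_1$, Lipschitz-free space, transportation cost}

{\small\noindent{\bf 2020 Mathematics Subject Classification.}
Primary: 46B04; Secondary: 46B20, 46B85}

\section{Introduction}

This paper concerns the isometric structure of transportation cost
spaces, also called Arens-Eells or Lipschitz-free spaces. For their
history and general theory we refer to \cite{OO19,Wea18}.

We first fix the notation. Let $(X,d)$ be a metric space, and let
$\tp(X)$ consist of the finitely supported functions $f:X\to\mathbb{R}$
with zero sum. A \emph{transportation plan} for $f$ is a finite
decomposition
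\[
f=\sum_k c_k(\1_{z_k}-\1_{w_k}),\qquad c_k\ge0,\quad z_k,w_k\in X,
\]
and its \emph{cost} is $\sum_k c_kd(z_k,w_k)$. The least cost of a plan
is the norm $\|f\|_\tc$. By the triangle inequality, it is attained by a
plan with $f(z_k)>0>f(w_k)$ for all $k$ (see
\cite[Proposition 3.16]{Wea18}). The \emph{transportation cost space}
$\tc(X)$ is the completion of $\tp(X)$. The functionals of norm at most
$1$ on $\tc(X)$ are exactly those induced by $1$-Lipschitz functions
$h:X\to\mathbb{R}$ through $h(f)=\sum_vh(v)f(v)$, $f\in\tp(X)$.

By a \emph{system of pairs} we mean a set
$S=\{x_i,y_i\}_{i=1}^\infty\subseteq X$ in which all the listed points
are distinct. For such a system we write
\[
d_i=d(x_i,y_i),\qquad \fs_i=(\1_{x_i}-\1_{y_i})/d_i .
\]
An \emph{$\ell_1$-sequence} is a sequence isometrically equivalent to the
unit vector basis of $\ell_1$.

For every infinite $X$, the space $\tc(X)$ has a complemented subspace
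isomorphic to $\ell_1$ \cite{CDW16}, but it may have no subspace
isometric to $\ell_1$ \cite{OO19}. Two earlier results are closest to our
subject. The first says that an isometric copy, if there is one, can be
built from pairs of points.

\begin{theorem}[{\cite[Theorem 2.1 and its proof]{OO20}}]\label{T:Pairs}
If $\ell_1$ embeds linearly and isometrically into $\tc(X)$, then $X$
contains a system of pairs for which $\{\fs_i\}_{i=1}^\infty$ is an
$\ell_1$-sequence.
\end{theorem}

The second is due to C\'uth and Johanis \cite[Lemma 4]{CJ17}. They
obtained a $1$-complemented isometric copy of $\ell_1$ from any system of
pairs $S$ with radii $r:S\to[0,\infty)$ such that
\begin{equation}\tag{T}\label{E:T}
\begin{aligned}
r(x_i)+r(y_i)&=d_i &&\text{for all } i,\\
r(u)+r(v)&\le d(u,v) &&\text{for all distinct } u,v\in S.
\end{aligned}
\end{equation}
One may picture disjoint open balls which are tangent in pairs.

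Our purpose is to give a short proof of the following theorem of
Ostrovska and Ostrovskii.

\begin{theorem}[{\cite[Theorem 1.3]{OO22}}]\label{T:Main}
Let $X$ be any metric space. If $\ell_1$ embeds linearly and
isometrically into $\tc(X)$, then some subspace of $\tc(X)$ isometric to
$\ell_1$ is the range of a projection of norm $1$.
\end{theorem}

The proof in \cite{OO22}, the only one known to us, develops the method
of \cite{KMO20}. It treats the first $n$ pairs from Theorem \ref{T:Pairs}
as a minimum weight perfect matching and takes an optimal solution of
Edmonds' dual program \cite{Edm65} which is nonnegative and supported on
a nested family of odd sets. It then builds Lipschitz functions along the
chains of this family and passes to a weak$^*$ limit.

We show instead that, after discarding some points and possibly pairing
the others anew, one always arrives at \eqref{E:T}. This uses one norming
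functional and inequalities involving at most three pairs.
Section \ref{S:Proof} contains the proof, starting, as \cite{OO22} does,
from Theorem \ref{T:Pairs}. Section \ref{S:Direct} shows how to do
without that theorem too, so that the argument depends only on the basic
facts about $\tc(X)$ recalled above.

\begin{remark}
The two proofs have different by-products. The argument of \cite{OO22}
projects onto the closed span of the originally given $\fs_i$, which ours
need not do. Ours shows that the condition of C\'uth and Johanis
characterizes the isometric containment of $\ell_1$; see
Remark \ref{R:Radii}.
\end{remark}

\begin{example}
The original pairs need not satisfy \eqref{E:T}. In $X=\mathbb{R}$, the
pairs $\{0,1\},\{2,5\},\{6,7\},\{8,9\},\dots$ bound disjoint intervals,
so they give an $\ell_1$-sequence. Condition \eqref{E:T} for the points
$0,1,2$ forces $r(2)\le1$, and for $5,6,7$ it forces $r(5)\le1$. Hence
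$r(2)+r(5)=3$ is impossible.
\end{example}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

We begin with the lemma of C\'uth and Johanis. The construction is
theirs; we include the proof because it is convenient to allow negative
radii.

\begin{lemma}\label{L:Tents}
If a system of pairs $S$ and a function $r:S\to\mathbb{R}$ satisfy
\eqref{E:T}, then the closed span of $\{\fs_i\}_{i=1}^\infty$ is
isometric to $\ell_1$ and $1$-complemented in $\tc(X)$.
\end{lemma}

\begin{proof}
For $u\in S$ let $\varphi_u(z)=\max\{r(u)-d(u,z),0\}$. By \eqref{E:T},
at most one of these $1$-Lipschitz functions is nonzero at any given
point. We claim that
\begin{equation}\label{E:Sum}
\sum_{u\in S}|\varphi_u(z)-\varphi_u(w)|\le d(z,w),\qquad z,w\in X.
\end{equation}
This is clear unless $\varphi_u(z)>0$ and $\varphi_v(w)>0$ with $u\ne v$.
In that case the sum equals
\[
r(u)+r(v)-d(u,z)-d(v,w)\le d(u,v)-d(u,z)-d(v,w)\le d(z,w).
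\]

Put $t_i=\varphi_{x_i}-\varphi_{y_i}$. By \eqref{E:Sum} and the
definition of the norm, $Qf=(t_i(f))_{i=1}^\infty$ defines an operator
$Q:\tc(X)\to\ell_1$ with $\|Q\|\le1$. Since $r(x_i)+r(y_i)=d_i$, we have
$t_i(x_i)=r(x_i)$ and $t_i(y_i)=-r(y_i)$, whatever the signs of the
radii. So $t_i(\fs_i)=1$, and $\|Q\fs_i\|\le1$ forces $Q\fs_i$ to be the
unit vector $e_i$. The operator $R:\ell_1\to\tc(X)$ with $Re_i=\fs_i$ has
$\|R\|\le 1$, and $QR$ is the identity. Thus $R$ is an isometry and $RQ$
is a norm-$1$ projection onto its range.
\end{proof}

Next we show that it is enough to find $\rho:S\to\mathbb{R}$ satisfying
an asymptotic version of \eqref{E:T}:
\begin{equation}\tag{A}\label{E:A}
\begin{aligned}
\rho(x_i)+\rho(y_i)&\ge d_i &&\text{for all } i,\\
\liminf_{v}\,\bigl(d(u,v)-\rho(v)\bigr)&\ge\rho(u)
&&\text{for all } u\in S.
\end{aligned}
\end{equation}
Here and below, limits in $v$ are taken along $x_1,y_1,x_2,y_2,\dots$.
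The dichotomy in the next proof was used for convergent sequences in
\cite[Theorem 5]{CJ17}.

\begin{lemma}\label{L:Exact}
If some system of pairs admits a function satisfying \eqref{E:A}, then
some system of pairs admits a function satisfying \eqref{E:T}.
\end{lemma}

\begin{proof}
Call a two-point set $\{u,v\}\subset S$ an \emph{overlap} if
$\rho(u)+\rho(v)>d(u,v)$, and take a maximal family of disjoint overlaps.
If it is finite, discard the pairs $\{x_i,y_i\}$ which meet its union.
No overlap remains, so $r=\rho$ satisfies \eqref{E:T}.

If the family is infinite, regard it as a new system of pairs $S'$. On
each of its pairs define $r$ by subtracting the same positive number from
both values of $\rho$, so that their sum becomes the distance between the
two points. Fix $u\in S'$. Since $r(u)<\rho(u)$, condition \eqref{E:A}
gives
\[
r(u)<d(u,v)-\rho(v)<d(u,v)-r(v)
\]
for all but finitely many $v\in S'$. Choose pairs from $S'$ one at a
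time, avoiding the finitely many exceptions for the points already
chosen. The resulting system satisfies \eqref{E:T}.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{L:Key}
Let $S$ be a system of pairs for which $\{\fs_i\}_{i=1}^\infty$ is an
$\ell_1$-sequence. Then some system of pairs admits a function satisfying
\eqref{E:A}.
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem, there is a $1$-Lipschitz $h$ with
$h(\fs_i)=1$ for all $i$. Define trial radii $\sigma$ and gaps $a$ by
\[
\sigma(x_i)=h(x_i),\quad \sigma(y_i)=-h(y_i),\quad
a(u,v)=d(u,v)-\sigma(u)-\sigma(v).
\]
Then $\sigma(x_i)+\sigma(y_i)=d_i$, and for distinct $i,j,k$ we have
\begin{align}
a(x_i,y_j)&\ge0,\label{E:1}\\
a(x_i,x_j)+a(y_i,y_j)&\ge0,\label{E:2}\\
a(x_i,x_j)+a(y_i,x_k)+a(y_j,y_k)&\ge0,\label{E:3}\\
a(y_i,y_j)+a(x_i,y_k)+a(x_j,x_k)&\ge0.\label{E:4}
\end{align}
Indeed, \eqref{E:1} holds because $h$ is $1$-Lipschitz. Inequality
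\eqref{E:3} says that the cost of the plan
\[
d_i\fs_i-d_j\fs_j+d_k\fs_k
=(\1_{x_i}-\1_{x_j})+(\1_{x_k}-\1_{y_i})+(\1_{y_j}-\1_{y_k})
\]
is at least $d_i+d_j+d_k$, the norm of this vector. Exchanging the
letters $x$ and $y$ gives \eqref{E:4}, and \eqref{E:2} comes in the same
way from $d_i\fs_i-d_j\fs_j=(\1_{x_i}-\1_{x_j})+(\1_{y_j}-\1_{y_i})$.

Passing to a subsequence of pairs by the diagonal argument, we may assume
that the limits
\begin{gather*}
\xi(u)=\lim_j a(u,x_j),\qquad \eta(u)=\lim_j a(u,y_j)\qquad(u\in S),\\
\alpha=\lim_i\xi(x_i),\qquad \beta=\lim_i\eta(y_i)
\end{gather*}
exist in $[-\infty,\infty]$. The functions $\xi$ and $\eta$ never take
the value $-\infty$, because
\begin{equation}\label{E:Below}
d(u,v)-\sigma(v)\ge d(u,v)-|h(v)|\ge-|h(u)|.
\end{equation}
By \eqref{E:1}, $\eta(x_i)\ge0$ and $\xi(y_i)\ge0$. With
$g=\min\{\xi,\eta\}$ we have
\begin{equation}\label{E:g}
\liminf_v\,\bigl(d(u,v)-\sigma(v)\bigr)=\sigma(u)+g(u).
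\end{equation}

If $\alpha,\beta>-\infty$, then $\alpha+\beta\ge0$ by \eqref{E:2}. Adding
a constant $c$ to $h$ replaces $(\alpha,\beta)$ by
$(\alpha-2c,\beta+2c)$. It therefore suffices to treat three cases.
\medskip

\noindent{\bf Case 1:} $\alpha,\beta>0$. After discarding finitely many
pairs we have $g\ge0$. By \eqref{E:g}, $\rho=\sigma$ satisfies
\eqref{E:A}.
\medskip

\noindent{\bf Case 2:} $\alpha=\beta=0$. Since $\xi(x_i)\to0$ and
$\eta(x_i)\ge0$, we have $g(x_i)\to0$; likewise $g(y_i)\to0$. Discard
finitely many pairs to make $g$ finite, and put $\rho=\sigma+g$. The
second line of \eqref{E:A} follows from \eqref{E:g}. Letting $k\to\infty$
and then $j\to\infty$ in \eqref{E:1}--\eqref{E:4}, we see that,
respectively,
\[
\eta(x_i)+\xi(y_i),\quad \xi(x_i)+\eta(y_i),\quad
\xi(x_i)+\xi(y_i),\quad \eta(x_i)+\eta(y_i)
\]
are nonnegative. Hence $g(x_i)+g(y_i)\ge0$, which is the first line of
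\eqref{E:A}.
\medskip

\noindent{\bf Case 3:} $\alpha=-\infty$ or $\beta=-\infty$ (compare
\cite[Lemma 7]{CJ17}). Then $S$ contains disjoint two-point sets
$\{u_n,v_n\}$ with $a(u_n,v_n)\to-\infty$. Take them as the new system of
pairs, and put $\rho=\sigma+\frac12a(u_n,v_n)$ on $\{u_n,v_n\}$. Then
$\rho(u_n)+\rho(v_n)=d(u_n,v_n)$. By \eqref{E:Below},
$\lim_v(d(u,v)-\rho(v))=\infty$ for every $u$, so \eqref{E:A} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Theorem \ref{T:Pairs} provides the hypothesis of Lemma \ref{L:Key}, which
gives \eqref{E:A}. Lemma \ref{L:Exact} gives \eqref{E:T}, and
Lemma \ref{L:Tents} gives the projection.
\end{proof}

\begin{remark}\label{R:Radii}
The radii in \eqref{E:T} can be made nonnegative. If $r(u)<0$ and $\bar u$
is the partner of $u$, then every $v\in S\setminus\{u,\bar u\}$ satisfies
\[
r(v)\le d(v,\bar u)-r(\bar u)\le d(v,u)+r(u)<d(v,u).
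\]
So \eqref{E:T} is preserved when $r$ is replaced by
$\min\{\max\{r,0\},d_i\}$ on each $\{x_i,y_i\}$. Thus the condition of
C\'uth and Johanis holds if and only if $\tc(X)$ contains $\ell_1$
isometrically.
\end{remark}

\section{Removing the use of Theorem \ref{T:Pairs}}\label{S:Direct}

A reader who accepts Theorem \ref{T:Pairs} may skip this section. We
assume that $\tc(X)$ contains an $\ell_1$-sequence and reach \eqref{E:A}
without that theorem. The division according to uniform discreteness, and
the idea of extracting a pair from optimal plans of approximating
vectors, come from \cite{OO20}.
\medskip

\noindent{\bf Suppose that $\inf_{u\ne v}d(u,v)=0$} (see \cite{DMQR22}
for a related result on such spaces). The infimum remains $0$ when
finitely many points are removed, so there is a system of pairs $S$ with
$d_i\to0$. Passing to a subsequence, we may assume that
$\lambda(u)=\lim_jd(u,x_j)=\lim_jd(u,y_j)$ exists in $[0,\infty]$ for all
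$u\in S$. Put $\rho=\min\{\lambda,d_i\}$ on $\{x_i,y_i\}$. The first line
of \eqref{E:A} holds because $\lambda(x_i)+\lambda(y_i)\ge d_i$, and the
second because $\lim_v\rho(v)=0$.
\medskip

\noindent{\bf Suppose that $\delta=\inf_{u\ne v}d(u,v)>0$.} Then
$\|f\|_1\le(2/\delta)\|f\|_\tc$ on $\tp(X)$, so the inclusion of $\tp(X)$
in $\ell_1(X)$ extends continuously to $\tc(X)$. The extension is
injective: an element of its kernel is annihilated by all bounded
Lipschitz functions, and every Lipschitz function is the weak$^*$ limit
of its truncations. We may thus regard elements of $\tc(X)$ as summable
functions with zero sum.

\begin{lemma}\label{L:Pair}
In this case, for every nonzero $f\in\tc(X)$ there are $x,y\in X$ with
$f(x)>0>f(y)$ such that each $1$-Lipschitz $h$ with $h(f)=\|f\|_\tc$
satisfies $h(x)-h(y)=d(x,y)$.
\end{lemma}

\begin{proof}
Fix $x$ with $f(x)>0$, and let $f_n\in\tp(X)$ converge to $f$. Take a
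least-cost plan for $f_n$ going from $\{f_n>0\}$ to $\{f_n<0\}$, and let
$p_n(y)$ be the total coefficient of $\1_x-\1_y$ in it. Then
$0\le p_n\le f_n^-$ and
\[
f_n^+(x)=\sum_yp_n(y)\le\|f_n-f\|_1+\sum_y\min\{p_n(y),f^-(y)\}.
\]
The left side tends to $f(x)>0$. By dominated convergence, there is $y$
with $\limsup_np_n(y)>0$; in particular, $f(y)<0$. If $h$ is
$1$-Lipschitz, each term of the plan contributes a nonnegative amount to
$\|f_n\|_\tc-h(f_n)$, whence
\[
0\le p_n(y)\bigl(d(x,y)-h(x)+h(y)\bigr)\le\|f_n\|_\tc-h(f_n).
\]
When $h(f)=\|f\|_\tc$, the right side tends to $0$, and the lemma
follows.
\end{proof}

Choose inductively successive normalized blocks $b_i$ of the given
$\ell_1$-sequence, with points $x_i,y_i$ supplied by Lemma \ref{L:Pair}
for $b_i$, so that $b_i$ vanishes at $x_j,y_j$ for all $j<i$. This is
possible because each step imposes finitely many linear conditions, and
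it makes all the points distinct. The blocks form an $\ell_1$-sequence,
so for any signs $\theta_i=\pm1$ there is a $1$-Lipschitz $h$ with
$h(b_i)=\theta_i$ for all $i$. Lemma \ref{L:Pair}, applied to $b_i$ and
$\theta_ih$, gives $h(\fs_i)=\theta_i$. Therefore
$\{\fs_i\}_{i=1}^\infty$ is an $\ell_1$-sequence, and Lemma \ref{L:Key}
yields \eqref{E:A}.

\end{document}
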